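\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rnk}{\operatorname{rnk}}
\newcommand{\fg}{\mathfrak g}

\let\al=\alpha
\let\vhi=\varphi
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Regular unipotent elements]{A determinant argument for overgroups\\
       of regular unipotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the following theorem of Malle and Testerman: if a
reductive subgroup of a simple algebraic group contains a regular unipotent
element and its identity component is not a torus, then no proper parabolic
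subgroup contains it. The proof comes down to one determinant on the Lie algebra
of a unipotent radical. It is independent of type and characteristic, and uses
only textbook structure theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple algebraic group over an algebraically closed field of any
characteristic. A unipotent element $u\in G$ is called \emph{regular} if
$\dim C_G(u)$ equals the rank of~$G$. The purpose of this note is to give an
elementary proof of the following result of Malle and Testerman
\cite[Thm.~1]{MT21}, in which $X$ need not be connected:

\begin{thmA}   \label{thm:main}
 Let $X$ be a closed reductive subgroup of a simple linear algebraic group $G$
 over an algebraically closed field. Suppose that $[X^\circ,X^\circ]\ne1$ and
 that some $u\in X$ is regular unipotent in $G$. Then the only parabolic
 subgroup of $G$ containing $X$ is $G$ itself.
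\end{thmA}

\noindent
The argument also applies to regular unipotent elements in outer cosets of
almost simple groups; see Corollary~\ref{cor:dis}.
\medskip

For connected $X$ the theorem is due to Testerman and Zalesski
\cite[Thm.~1.2]{TZ13}. Their proof and that of \cite{MT21} go through the Dynkin
types one at a time, and use the work of Saxl and Seitz \cite{SS97} on maximal
overgroups of regular unipotent elements. The first uniform proof was found by
Bate, Martin and R\"ohrle \cite{BMR22}, and theirs is the work closest to ours.
We take from it the idea of attaching to $u$ a cocharacter $\la$ of $X$, and of
comparing the parabolic subgroup $P_G(\la)$ with a parabolic overgroup $P$
of~$X$ by means of the unique Borel subgroup containing~$u$.

When $X$ is connected, the argument of Bate, Martin and R\"ohrle is very short
\cite[Thm.~3.2]{BMR22}. There $\la$ contracts $u$ to~$1$, so $P_G(\la)$ is a
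Borel subgroup, and a second regular unipotent element forces $P$ to contain the
opposite Borel subgroup as well. If $u\notin X^\circ$, which is the case that
Theorem~\ref{thm:main} adds to \cite{TZ13}, no cocharacter of $X$ contracts $u$
to~$1$. Their general theorem \cite[Thm.~1.1]{BMR22} covers this case, and also
treats non-simple $G$ and the complete reducibility of $X^\circ$. It is proved
in the framework of $G$-complete reducibility, drawing on R-parabolic subgroups
of disconnected groups, Steinberg's results on endomorphisms, Spaltenstein's
theory of unipotent classes in disconnected groups, and the subgroup generated
by two opposite unipotent radicals (see \cite[\S\S2 and~4]{BMR22}).
\medskip

Our proof of Theorem~\ref{thm:main} quotes none of these. It needs no opposite
subgroup, no second regular element and no notion of regularity in $X$, and it
makes no difference whether $u$ lies in $X^\circ$. We choose $\la$ inside
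$[X^\circ,X^\circ]$ and let it act on $\Lie(R_u(P))$. Because $P$ and $P_G(\la)$
share a Borel subgroup, all weights are non-negative, and the highest root shows
that one of them is positive. But a product of commutators has determinant~$1$.
This observation (Proposition~\ref{prop:det}) is the new step. The two lemmas
that accompany it are known, and we include their short proofs, so that nothing
is assumed beyond the basic theory in \cite{Hu75,Spr98}.
\medskip

The two lemmas are the content of Section~\ref{sec:prelim}. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:simple} and turn to almost simple
groups in Section~\ref{sec:almost simple}.

\section{Preliminary results}   \label{sec:prelim}

All algebraic groups are linear, over an algebraically closed field $k$, and
subgroups are closed. Simple and semisimple groups are connected, while
reductive groups need not be. The unipotent radical of $H$ is denoted $R_u(H)$.

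\subsection{Cocharacters and parabolic subgroups}   \label{subsec:cochar}

For an algebraic group $G$ and a cocharacter $\la:k^\times\to G$ set
$$P_G(\la):=\{g\in G\mid \lim_{t\to0}\la(t)g\la(t)^{-1}\text{ exists}\}.$$
This is a subgroup of $G$ containing the centraliser of the image of $\la$.

Now let $G$ be simple. We use two standard facts. The first is that $P_G(\la)$
is a parabolic subgroup, proper if $\la$ is non-trivial, and that
\begin{equation}   \label{eq:weights}
 \Lie(P_G(\la))=\bigoplus_{i\ge0}\fg_i,\qquad
 \Lie(R_u(P_G(\la)))=\bigoplus_{i>0}\fg_i,
\end{equation}
where $\fg_i$ is the subspace of $\Lie(G)$ on which each $\la(t)$ acts as $t^i$
(see \cite[8.4.5 and 13.4.2]{Spr98}).

For the second, fix a Borel subgroup $B$ and a maximal torus of $B$. If $P$ is a
proper parabolic subgroup containing $B$, then $R_u(P)$ is generated by the root
subgroups $U_\al$ for the positive roots $\al$ outside the span of some proper
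subset of the simple roots \cite[8.4.3]{Spr98}. As the root system is
irreducible, its highest root $\theta$ involves every simple root. Hence
\begin{equation}   \label{eq:highest}
 U_\theta\le R_u(P)\le B\qquad
 \text{for every proper parabolic subgroup $P\ge B$.}
\end{equation}

\subsection{Regular unipotent elements}

Regularity enters only through the following result of Steinberg
\cite[Lemma~3.2 and Thm.~3.3]{St65}, whose proof we recall.

\begin{lem}   \label{lem:unique}
 Let $G$ be simple and $u\in G$ regular unipotent. Then $u$ lies in a unique
 Borel subgroup $B$, and every parabolic subgroup containing $u$ contains $B$.
\end{lem}

\begin{proof}
Suppose that $u$ lies in two Borel subgroups $B\ne B'$. They have a maximal
torus $T$ in common, and some simple root $\al$ of $B$ is not a root of $B'$.
The $T$-stable group $R_u(B)\cap R_u(B')$ is the product of the root subgroups
it contains \cite[Prop.~28.1]{Hu75}. So this group, and with it $u$, lies in
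$R_u(P_\al)$, where $P_\al=\langle B,U_{-\al}\rangle$. Then the whole
$P_\al$-class of $u$ lies in $R_u(P_\al)$, whence
$$\dim C_G(u)\ge\dim P_\al-\dim R_u(P_\al)=\rnk(G)+2,$$
a contradiction. The remaining assertions hold because any parabolic subgroup is
a union of Borel subgroups of $G$.
\end{proof}

\subsection{Normalisers of semisimple subgroups}

The next lemma could be deduced from \cite[Thm.~7.2]{St68} and
\cite[Prop.~5.4(a)]{Ma03}, the results used for this purpose in \cite{BMR22}.
Instead, we write down the cocharacter and apply to a coset the classical
density argument showing that a connected group is covered by its Borel
subgroups.

\begin{lem}   \label{lem:cochar}
 Let $G$ be an algebraic group, $H\ne1$ a semisimple subgroup and $g\in N_G(H)$.
 Then $g\in P_G(\la)$ for some non-trivial cocharacter $\la$ of $H$.
\end{lem}

\begin{proof}
Let $A$ be a Borel subgroup of $H$, let $S\le A$ be a maximal torus, and let
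$\la:k^\times\to S$ be the sum of the positive coroots of $H$. Then
$\langle\beta,\la\rangle=2$ for each simple root $\beta$ of $H$, so $\la$ is
non-trivial and $A\le P_G(\la)$. As all pairs $(A,S)$ are conjugate in $H$, some
$n\in Hg$ normalises both $A$ and $S$. This element permutes the positive
coroots and so centralises $\la$. Thus $An\subseteq P_G(\la)$. Since we may
replace $\la$ by an $H$-conjugate, it suffices to show that
$$Z:=\bigcup_{h\in H}h\,An\,h^{-1}$$
is all of $Hn=Hg$. Now $An$ is closed and stable under conjugation by $A$, so
$\{(hA,y)\mid h^{-1}yh\in An\}$ is a closed subset of $H/A\times Hn$. As $H/A$
is complete, its projection $Z$ is closed in $Hn$.

It remains to see that $Z$ is dense. The weights of $\la$ on $\Lie(H)/\Lie(A)$
are negative, and $n$ preserves the weight spaces. So the eigenvalues of
$x:=\la(t)n$ on this quotient have the form $ct^{-m}$, with $c$ and $m>0$
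independent of $t$. Choose $t$ so that none of them equals~$1$. Then the
morphism
$$\vhi:H\times A\to H,\qquad (h,a)\mapsto ha\,xh^{-1}x^{-1},$$
has surjective differential $(\xi,\eta)\mapsto(1-\Ad x)\xi+\eta$ at $(1,1)$, and
hence is dominant \cite[4.3.6]{Spr98}. As $Ax=An$, it follows that
$Z=\vhi(H\times A)\,x$ is dense in $Hx=Hn$.
\end{proof}

\section{The case of simple groups}   \label{sec:simple}

\begin{prop}   \label{prop:det}
 Let $G$ be simple, $P<G$ a proper parabolic subgroup and $\la$ a non-trivial
 cocharacter of $[P,P]$. Then $P\cap P_G(\la)$ contains no Borel subgroup
 of~$G$.
\end{prop}

\begin{proof}
Suppose that it contains a Borel subgroup $B$, and consider the $P$-module
$V:=\Lie(R_u(P))$. Both $P$ and $P_G(\la)$ are proper, so \eqref{eq:highest}
gives
$$R_u(P)\le B\le P_G(\la)\qquad\text{and}\qquad
  U_\theta\le R_u(P)\cap R_u(P_G(\la)).$$
By \eqref{eq:weights}, the first of these says that all weights of $\la$ on $V$
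are non-negative, and the second that they are not all zero. Hence
$\det(\la(t)|_V)=t^d$ with $d>0$. But $\la(t)\in[P,P]$ has determinant~$1$ on
$V$ for all $t\in k^\times$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $H:=[X^\circ,X^\circ]\ne1$ is semisimple and normalised by~$u$. By
Lemma~\ref{lem:cochar} it has a non-trivial cocharacter $\la$ with
$u\in P_G(\la)$. Let $P$ be a parabolic subgroup containing $X$. Then
$H\le[P,P]$, and by Lemma~\ref{lem:unique} both $P$ and $P_G(\la)$ contain the
Borel subgroup in which $u$ lies. So $P=G$ by Proposition~\ref{prop:det}.
\end{proof}

\begin{rem}
Proposition~\ref{prop:det} is a group-theoretic form of the familiar fact that
two non-zero dominant weights of an irreducible root system are never
orthogonal. The hypothesis $[X^\circ,X^\circ]\ne1$ serves only to provide
coroots. It cannot be dropped, by the examples in \cite[\S7]{MT21}.
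\end{rem}

\section{The case of almost simple groups}   \label{sec:almost simple}

Now let $G$ be an algebraic group with $G^\circ$ simple. A unipotent element
$u\in G$ is \emph{regular in $uG^\circ$} if its $G^\circ$-class is dense in the
set of unipotent elements of that coset. In this section only, we quote two
further results, which take the place of Lemma~\ref{lem:unique}:
\begin{enumerate}[\rm(a)]
 \item such an element normalises exactly one Borel subgroup of $G^\circ$
  (Spaltenstein \cite[Prop.~II.10.2]{Sp82});
 \item every automorphism of a connected algebraic group stabilises some Borel
  subgroup (Steinberg \cite[Thm.~7.2]{St68}).
\end{enumerate}
We obtain the following, for which see also \cite[Cor.~6.2]{MT21} and
\cite[Thm.~1.1(ii)]{BMR22}:

\begin{cor}   \label{cor:dis}
 Let $G$ be an algebraic group with $G^\circ$ simple, and $X\le G$ a reductive
 subgroup with $[X^\circ,X^\circ]\ne1$. If some unipotent $u\in X$ is regular in
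 $uG^\circ$, then $X$ normalises no proper parabolic subgroup of $G^\circ$.
\end{cor}

\begin{proof}
Let $P$ be a parabolic subgroup of $G^\circ$ normalised by $X$. Then
$X^\circ\le N_{G^\circ}(P)=P$. By Lemma~\ref{lem:cochar} there is a non-trivial
cocharacter $\la$ of $[X^\circ,X^\circ]\le[P,P]$ with $u\in P_G(\la)$. Thus $u$
normalises $P_{G^\circ}(\la)=P_G(\la)\cap G^\circ$ as well as $P$. By~(b), each
of these two parabolic subgroups contains a $u$-stable Borel subgroup of
$G^\circ$, and by~(a) it is the same one. Proposition~\ref{prop:det} now shows
that $P=G^\circ$.
\end{proof}

\end{document}
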